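# The Recovery Probability of Nuclear Norm Minimization: Exact Formula and Large Deviation Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of a real $n_1\times n_2$ matrix of rank $r$ from $m$ Gaussian measurements by nuclear norm minimization. The location of the phase transition and its Gaussian profile are known, but away from the transition only upper bounds on the probabilities of success and failure have been available. We compute the recovery probability exactly for all $n_1,n_2,r,m$, as a double integral over a Pfaffian. We then determine the exponential rate of the less likely outcome on both sides of the transition. For rank proportional to the dimension the rate is given by a log-gas in a Huber potential, which we solve in elementary functions for square matrices. For ranks of smaller order the rate is of Poisson type.

*keywords: low-rank matrix recovery, conic intrinsic volumes, real Wishart matrices, Pfaffians, large deviations*

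## 1. Introduction

Minimizing the sum of the singular values is the standard convex method for finding a low-rank matrix from few linear measurements [1]. It is used in control theory, statistics and quantum state tomography. Its benchmark model has independent Gaussian measurements. In this model the success probability rises abruptly from almost zero to almost one as the number of measurements grows.

The transition itself is well understood. Sufficient numbers of measurements were found in [2, 3], and the transition curve was matched with a minimax denoising risk in [4]. Amelunxen, Lotz, McCoy and Tropp [5] proved that the curve is sharp, by studying the intrinsic volumes of the descent cone. Tail bounds valid for every cone were given in [5, 6]. Gaussian behaviour inside the transition window was established in [7], see also [8]. These results depend on the cone only through a mean and a variance. They give neither the recovery probability at finite size nor its true decay outside the window.

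For sparse vectors and the $\ell_1$ norm both questions have been answered. The cone is polyhedral and its intrinsic volumes are sums of products of angles [9]. The exponents on both sides of the transition were obtained in [10]. Among curved sets, exact formulas exist for the positive semidefinite cone [11, 12], and recently for $\ell_p$-balls [13]. To our knowledge, neither the intrinsic volumes of the nuclear norm descent cone nor the corresponding exponents have been determined.

The goal of this article is to supply both. The difficulty is that projection onto the relevant cone clips the singular values at a threshold which depends on all of them. We treat the threshold as an independent variable and move the clipping into the one-point weight of a real Wishart ensemble. Threshold-dependent weights were used in a similar way to obtain Pfaffian formulas for the smallest Wishart eigenvalue in [14].

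In section 2 we express the problem through a generating function. This function is computed exactly in section 3. In section 4 we show that it agrees with a single Pfaffian up to a bounded factor, and that it controls the recovery probability from both sides. The exponents are derived in section 5 for proportional rank and in section 6 for small rank. Section 7 contains our conclusions.

## 2. Formulation of the Problem

Let $X_0$ be a fixed real $n_1\times n_2$ matrix of rank $r$, with $1\le r<n_1\le n_2$. Let $A_1,\dots,A_m$ be independent standard Gaussian matrices, with $1\le m<n_1n_2$. We denote by $P_m$ the probability that $X_0$ is the unique solution of

$$\min\|X\|_*\quad\text{subject to}\quad \operatorname{tr}A_i^TX=\operatorname{tr}A_i^TX_0,\quad i=1,\dots,m .$$

Here $\|\cdot\|_*$ is the nuclear norm. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm, and set

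$$p=n_1-r,\quad q=n_2-r,\quad \nu=q-p,\quad d=pq+1,\quad \ell=n_1n_2-m .$$

In suitable bases the subdifferential of the nuclear norm at $X_0$ is $\{\mathbf 1_r\oplus W:\|W\|\le1\}$ [15]. The cone it generates is the polar of the descent cone. It is isometric to

$$K=\{(\sqrt r\,t,W):\ t\ge0,\ W\in\mathbb R^{p\times q},\ \|W\|\le t\}\subset\mathbb R^d .$$

Let $v_0,\dots,v_d$ be the conic intrinsic volumes of $K$. They form the law of a random integer $V$, and the even and the odd ones each sum to $1/2$. Since polarity reverses intrinsic volumes, the Crofton formula and the interlacing inequality of [5, section 5] (see also [7, section 1.4]) read

$$P_m=2\,(v_{\ell+1}+v_{\ell+3}+\cdots),\qquad \mathbb P(V>\ell)\le P_m\le \mathbb P(V\ge\ell). \tag{2.1}$$

Let $g=(s,W)$ be a standard Gaussian vector in $\mathbb R^d$, let $\Pi$ be its projection onto $K$, and put $R=|g-\Pi|^2=|g|^2-|\Pi|^2$. The Steiner formula [6, Corollary 3.2] states that $(|\Pi|^2,R)$ has the law of $(\chi^2_V,\chi^2_{d-V})$, the two variables being independent given $V$. Moreover $v_0=\mathbb P(\Pi=0)$ and $v_d=\mathbb P(g\in K)$. The generating function to be computed is therefore

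$$G(a)=\sum_{k=0}^d v_k\,a^{-k/2}=\mathbb E\,e^{-(a-1)|\Pi|^2/2},\qquad a>0. \tag{2.2}$$

The ordered singular values $\sigma_1<\dots<\sigma_p$ of $W$ have the density

$$\frac1N\prod_i\sigma_i^\nu e^{-\sigma_i^2/2}\prod_{i<j}(\sigma_j^2-\sigma_i^2),\qquad N=\frac{2^{pq/2-p}}{\pi^{p/2}}\prod_{j=1}^p\Gamma\Big(\frac j2\Big)\Gamma\Big(\frac{j+\nu}2\Big). \tag{2.3}$$

The matrix of norm at most $t$ nearest to $W$ is obtained by replacing $\sigma_i$ with $\min(\sigma_i,t)$. Hence $R=\min_{t\ge0}R_t$, where

$$R_t=(s-\sqrt r\,t)^2+\sum_i(\sigma_i-t)_+^2,\qquad \xi_t:=-\tfrac12\partial_tR_t=\sqrt r\,s-rt+\sum_i(\sigma_i-t)_+ . \tag{2.4}$$

We also use the Poincaré inequality for strongly log-concave measures [16]. If a probability density is $e^{-H}$ with $H-\kappa|g|^2/2$ convex, then

$$\operatorname{Var}F\le\kappa^{-1}\,\mathbb E|\nabla F|^2. \tag{2.5}$$

## 3. Pfaffian Structure at Finite Matrix Size

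For integrable functions $f_0,\dots,f_{p-1}$ on $(0,\infty)$, de Bruijn's formula [17] states that

$$\int_{x_1<\dots<x_p}\det[f_k(x_i)]\,dx=\operatorname{pf}\Omega[f],\qquad \Omega_{kl}=\iint\operatorname{sgn}(y-x)f_k(x)f_l(y)\,dx\,dy. \tag{3.1}$$

For odd $p$ the matrix is bordered by $\Omega_{kp}=-\Omega_{pk}=\int f_k$ and $\Omega_{pp}=0$.

If $\xi_0\le0$, then $\Pi=0$, and this region contributes $v_0$ to (2.2). Otherwise the optimal threshold $t>0$ is the unique solution of $\xi_t=0$. At fixed singular values we use $t$ as integration variable in place of $s$. Put $Y=\sum_i(\sigma_i-t)_+$ and $j=\#\{i:\sigma_i>t\}$. Then

$$s=\sqrt r\,t-\frac Y{\sqrt r},\qquad ds=\frac{r+j}{\sqrt r}\,dt,$$

$$|\Pi|^2=rt^2+\sum_i\min(\sigma_i,t)^2,\qquad R=\frac{Y^2}r+\sum_i(\sigma_i-t)_+^2 .$$

The total exponential factor in (2.2) is $\exp(-a|\Pi|^2/2-R/2)$. We remove $a=\lambda^{-2}$ from it by the substitution

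$$t=\lambda\tau,\qquad \sigma_i=T(x_i),\qquad T(x)=\lambda\min(x,\tau)+(x-\tau)_+ .$$

The map $T$ is increasing, with derivative $\lambda$ below $\tau$ and $1$ above. In the new variables $a|\Pi|^2=r\tau^2+\sum_i\min(x_i,\tau)^2$ and $Y=\sum_i(x_i-\tau)_+$.

Apart from the Vandermonde determinant, two factors still couple the variables. They become products over $i$ through

$$e^{-Y^2/2r}=\sqrt{\frac r{2\pi}}\int_{\mathbb R}e^{-r\eta^2/2+i\eta Y}d\eta,\qquad r+j=(r+\partial_\zeta)\zeta^j\big|_{\zeta=1}.$$

We absorb both in the weight and define, for $k=0,\dots,p-1$,

$$f_k(x)=\begin{cases}\lambda\,(\lambda x)^{\nu+2k}\,e^{-x^2/2},&x<\tau,\\ \zeta\,(\lambda\tau+x-\tau)^{\nu+2k}\,e^{-\tau^2/2-(x-\tau)^2/2+i\eta(x-\tau)},&x>\tau .\end{cases} \tag{3.2}$$

The integrand in $x$ is now $\det[f_k(x_i)]$, and all integrals converge absolutely. The constants combine to $(2\pi)^{-1/2}N^{-1}r^{-1/2}\lambda\sqrt{r/2\pi}=\lambda/(2\pi N)$. Applying (3.1) gives the first main result.

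**Theorem 1.** *For all $1\le r<n_1\le n_2$, with the functions (3.2),*

$$\sum_{k=1}^d v_k\lambda^k=\frac{\lambda}{2\pi N}\int_0^\infty\! d\tau\int_{\mathbb R}d\eta\;e^{-r(\tau^2+\eta^2)/2}\,(r+\partial_\zeta)\operatorname{pf}\Omega[f]\,\Big|_{\zeta=1}. \tag{3.3}$$

*The entries of $\Omega[f]$ are polynomials in $\lambda$. The probability $P_m$ is twice the sum of the coefficients of $\lambda^{\ell+1},\lambda^{\ell+3},\dots$ in (3.3).*

As an example take a $3\times3$ matrix of rank one, so that $p=q=2$ and $N=1$. With $\alpha=\arctan(1/\sqrt2)$, the Gaussian integrals give

$$v_1=\frac1{4\sqrt3},\quad v_2=\sqrt{\frac23}-\frac1{\sqrt2}+\frac\alpha4,\quad v_3=\frac1{2\sqrt3},\quad v_4=\frac1{2\sqrt2}-\frac\alpha4 .$$

The two parity sums fix $v_0$ and $v_5$, and we obtain

$$P_5=1-\frac{\sqrt3}2,\quad P_6=\frac1{\sqrt2}-\frac\alpha2,\quad P_7=1-\frac1{2\sqrt3},\quad P_8=2\sqrt{\frac23}-\frac1{\sqrt2}.$$

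There is an independent check. For a $2\times2$ Gaussian matrix $\mathbb P(\|W\|_*\le y)=(1-e^{-y^2/4})^2$. This yields $v_0=\mathbb P(\|W\|_*\le-s)=\frac12-\sqrt{2/3}+\frac1{2\sqrt2}$, which equals $\frac12-v_2-v_4$.

## 4. Reduction to a Single Pfaffian

### 4.1. Freezing the Threshold

For the mean of $V$, the minimum over $t$ can be exchanged with the expectation at a small cost [5, section 4]. We show that a similar exchange is possible for all exponential moments. Define

$$Z(a,t)=\mathbb E\,e^{-(a-1)(|g|^2-R_t)/2}=e^{a(a-1)rt^2/2}\;\mathbb E\prod_{i=1}^pe^{-(a-1)h_t(\sigma_i)}, \tag{4.1}$$

where $h_t(x)=\frac12[x^2-(x-t)_+^2]$ is the Huber function. The second equality is the Gaussian integral over $s$. By (3.1), the last expectation is $N^{-1}\operatorname{pf}\Omega[f]$ with $f_k(x)=x^{\nu+2k}e^{-x^2/2-(a-1)h_t(x)}$.

We write $\operatorname{opt}$ for a minimum if $a\ge1$ and for a maximum if $a\le1$, and put $Z_*(a)=\operatorname{opt}_{t\ge0}Z(a,t)$. Since $0\le h_t(x)\le x^2/2$, the last expectation in (4.1) lies between $1$ and $a^{-pq/2}$. The optimum is therefore attained.

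Let $\mathbb E_a$ and $\mathbb E_{a,t}$ denote the Gaussian measure tilted by the integrands of (2.2) and (4.1), respectively. Both $R$ and $R_t$ are squared distances to convex sets, hence convex in $g$. The functions $|g|^2-R$ and $|g|^2-R_t$ are suprema of affine functions, hence also convex. Thus (2.5) holds for both tilted measures with $\kappa=\min(a,1)$.

The function $R_t-rt^2$ is convex in $t$, so $R_{t'}\ge R_t-2\xi_t(t'-t)+r(t'-t)^2$. Minimizing over $t'\ge0$ gives

$$0\le R_t-R\le\xi_t^2/r,\qquad R_0-R\le(\xi_0)_+^2/r. \tag{4.2}$$

Furthermore $\xi_t$ is Lipschitz in $g$ with constant $\sqrt{r+p}$. Its variance under either tilted measure is thus at most $(r+p)/\kappa$.

For $a>1$ we have

$$\frac{G(a)}{Z(a,t)}=\mathbb E_{a,t}\,e^{-(a-1)(R_t-R)/2}\le1,\qquad \partial_t\log Z(a,t)=-(a-1)\,\mathbb E_{a,t}\,\xi_t .$$

At $t=0$ the tilt is trivial and $\mathbb E\xi_0>0$. The minimum of $Z(a,\cdot)$ therefore lies at some $t>0$, where $\mathbb E_{a,t}\xi_t=0$. At this point Jensen's inequality and (4.2) bound the ratio from below by $\exp[-(a-1)(r+p)/2r]$.

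For $a<1$ we have instead

$$\frac{Z(a,t)}{G(a)}=\mathbb E_a\,e^{-(1-a)(R_t-R)/2}\le1 .$$

The function $t\mapsto\mathbb E_a\xi_t$ is continuous and decreases to $-\infty$. If it has a zero, we choose $t$ to be that zero. Otherwise we choose $t=0$ and use $(\xi_0)_+\le|\xi_0-\mathbb E_a\xi_0|$. In both cases $\mathbb E_a(R_t-R)\le(r+p)/(ar)$, and Jensen's inequality applies again.

Altogether, for all matrix sizes and all $a>0$,

$$\big|\log G(a)-\log Z_*(a)\big|\le\frac{|a-1|}{2\min(a,1)}\Big(1+\frac pr\Big). \tag{4.3}$$

### 4.2. From the Generating Function to the Recovery Probability

Put $M(\ell)=\inf_{a>0}a^{\ell/2}G(a)$. If $\ell\ge\mathbb EV$, the infimum may be taken over $a\le1$, and (2.1) with Markov's inequality gives $P_m\le M(\ell)$. If $\ell\le\mathbb EV$, we find $1-P_m\le M(\ell)$ in the same way. We now prove the converse in the *proportional limit*

$$p\to\infty,\qquad q/p\to\gamma\in[1,\infty),\qquad r/p\to\varrho\in(0,\infty),\qquad \ell/p^2\to u\in(0,\gamma). \tag{4.4}$$

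Constants $c_i$ below do not depend on $p$.

Give $V$ the tilted law $v_ka^{-k/2}/G(a)$, and call its mean $k(a)$. By the Steiner formula, $a|\Pi|^2$ under $\mathbb E_a$ has the law of $\chi^2_V$ with this tilted $V$. Since $\nabla|\Pi|^2=2\Pi$, inequality (2.5) gives

$$\operatorname{Var}_aV\le\operatorname{Var}_a\big(a|\Pi|^2\big)\le\frac{4a\,k(a)}{\min(a,1)}\le4\max(a,1)\,d. \tag{4.5}$$

Next we confine the relevant values of $a$. From $\mathbb E\|W\|\le\sqrt p+\sqrt q$ [18] we have $\mathbb P(\|W\|\le3\sqrt q)\ge1/3$. On this event $g\in K$ if $s\ge3\sqrt{rq}$, and $\Pi=0$ if $s\le-3p\sqrt{q/r}$. Hence $v_0,v_d\ge e^{-c_1p^2}$. In particular $k(a)$ takes every value in $(0,d)$.

If $k(a)=k$, then $a$ minimizes $a^{k/2}G(a)$, by convexity in $\log a$. The minimum is at most $G(1)=1$, so that

$$v_0\,a^{k/2}\le1,\qquad v_d\,a^{(k-d)/2}\le1 .$$

Consequently there is a constant $a_0>1$ such that $a\in[a_0^{-1},a_0]$ whenever $k(a)/p^2$ lies in a small fixed neighbourhood of $u$.

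Put $w=4\sqrt{a_0d}=O(p)$ and choose $a$ with $k(a)=\ell+w+1$. By (4.5) and Chebyshev's inequality, $V\in[\ell+1,\ell+2w+1]$ with tilted probability at least $3/4$. Undoing the tilt gives

$$\mathbb P(V>\ell)\ge\tfrac34\,a_0^{-(2w+1)/2}\,a^{\ell/2}G(a)\ge e^{-c_2p}M(\ell).$$

The choice $k(a)=\ell-w-1$ gives the same bound for $\mathbb P(V<\ell)$. Together with (2.1) and (4.3) this proves the second main result.

**Theorem 2.** *In the limit (4.4), for every sufficiently large fixed $a_0$,*

$$\log\min(P_m,1-P_m)=\min_{a_0^{-1}\le a\le a_0}\Big[\frac\ell2\log a+\log Z_*(a)\Big]+O(p). \tag{4.6}$$

## 5. Large Deviations at Proportional Rank

### 5.1. Arbitrary Aspect Ratio

For a probability measure $\mu$ on $[0,\infty)$ with finite second moment, define

$$\mathcal E(\mu)=\frac12\iint\log|x^2-y^2|\,d\mu\,d\mu+(\gamma-1)\int\log x\,d\mu-\frac12\int x^2d\mu ,$$

and set $\mathcal E=-\infty$ otherwise. The empirical measure of $x_i=\sigma_i/\sqrt p$ satisfies a large deviation principle with speed $p^2$ and good rate function $\sup\mathcal E-\mathcal E$ [19, section 5.5]. Varadhan's lemma [20] gives

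$$\lim_{p\to\infty}\frac1{p^2}\log\mathbb E\prod_ie^{-(a-1)h_{t\sqrt p}(\sigma_i)}=\Psi(a,t):=\sup_\mu\Big[\mathcal E(\mu)-(a-1)\!\int\! h_t\,d\mu\Big]-\sup_\mu\mathcal E(\mu). \tag{5.1}$$

The lemma applies although $h_t$ is unbounded. Indeed $0\le h_t-\min(h_t,L)\le t^2x^2/L$ and $\mathbb Ee^{\epsilon|W|^2}=(1-2\epsilon)^{-pq/2}$ for $\epsilon<1/2$. By Hölder's inequality the truncation error vanishes as $L\to\infty$.

The convergence in (5.1) is locally uniform in $t$. To see this, note that the $t$-derivative at finite $p$ is bounded in modulus by $|a-1|\,p^{-1}(\mathbb E_{a,t\sqrt p}|W|^2)^{1/2}$. The tilted matrix $W$ is centred by symmetry, so (2.5) bounds its second moment by $pq/\min(a,1)$.

For $a\ne1$ the optimal $t$ stays bounded, because the prefactor in (4.1) dominates at large $t$. Using (4.3) we conclude that

$$\lim_{p\to\infty}\frac{\log G(a)}{p^2}=\Lambda(a):=\operatorname*{opt}_{t\ge0}\Big[\frac{a(a-1)}2\varrho t^2+\Psi(a,t)\Big]. \tag{5.2}$$

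As $\log G$ is convex in $\log a$, this convergence is locally uniform in $a$. We may thus pass to the limit in (4.6) and then let $a_0\to\infty$.

The transition lies at $u_*=\lim\mathbb EV/p^2$. By [5, Proposition 4.7],

$$u_*=\gamma-\min_{t\ge0}\Big[\varrho t^2+\int(x-t)_+^2\,d\mu_\gamma\Big], \tag{5.3}$$

where $\mu_\gamma$ is the Marchenko–Pastur law of the $x_i$. By (4.5), the second derivative of $\log G$ in $\log a$ is $O(p^2)$ near $a=1$. Hence $\log M(\ell)\le-c_3p^2$ whenever $u\ne u_*$. This gives the third main result.

**Theorem 3.** *In the limit (4.4) let $I(u)=\sup_{a>0}\big[-\frac u2\log a-\Lambda(a)\big]$, with $\Lambda$ given by (5.1) and (5.2). Then $0<I(u)<\infty$ for $u\ne u_*$, and*

$$1-P_m=e^{-p^2(I(u)+o(1))}\quad\text{if }u<u_*,\qquad P_m=e^{-p^2(I(u)+o(1))}\quad\text{if }u>u_* .$$

### 5.2. Square Matrices

For $\gamma=1$ the supremum over $\mu$ can be evaluated. If we symmetrize $\mu$ about the origin, the first functional in (5.1) becomes $\iint\log|x-y|\,d\mu\,d\mu-\int U\,d\mu$, with

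$$U(x)=\frac a2x^2+(1-a)Q(x),\qquad Q(x)=\frac12(|x|-t)_+^2 .$$

The potential $U$ is even and convex. The maximizer among all probability measures on $\mathbb R$ is therefore even and supported on an interval $[-L,L]$ [21, section IV.1]. With $x=L\cos\varphi$, the endpoint is the unique solution of

$$\frac1\pi\int_0^\pi xU'(x)\,d\varphi=2. \tag{5.4}$$

Write $U(L\cos\varphi)=\sum_kU_k\cos k\varphi$ and $\mu_k=\int\cos k\varphi\,d\mu$. The logarithmic potential of $\mu$ on $[-L,L]$ is $\log(L/2)-\sum_{k\ge1}(2/k)\mu_k\cos k\varphi$. The equilibrium condition then gives $\mu_k=-kU_k/4$. Subtracting the value $-3/4$ obtained for $U=x^2/2$, we find

$$\Psi=\frac34+\log\frac L2-U_0+\frac18\sum_{k\ge1}kU_k^2. \tag{5.5}$$

For $t\ge2/\sqrt a$ we have $L=2/\sqrt a$ and $\Psi=-\frac12\log a$. The optimum in (5.2) can thus be restricted to $t\le2/\sqrt a$. In this range we put $t=L\cos\theta$ with $0\le\theta\le\pi/2$, and abbreviate

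$$C=\cos\theta,\qquad S=\sin\theta,\qquad \omega=\frac2\pi(\theta-SC),\qquad B=a+(1-a)\omega. \tag{5.6}$$

Direct integration gives $\frac1\pi\int_0^\pi xQ'(x)\,d\varphi=L^2\omega/2$, so (5.4) reads $L^2=4/B$. Conversely, every $\theta\in[0,\pi/2]$ yields a pair $(t,L)$ solving (5.4). The cosine coefficients of $Q$ that we need separately are

$$Q_0=L^2\Big[\frac\omega4-\frac{C(S-\theta C)}\pi\Big],\qquad Q_2=L^2\Big[\frac\omega4-\frac{S^3C}{3\pi}\Big]. \tag{5.7}$$

It remains to sum $kQ_k^2$. Expand $Q'(L\cos\varphi)=\sum_{k\text{ odd}}\beta_k\cos k\varphi$, where $\beta_k=O(k^{-2})$ and $\beta_1=L\omega$. Differentiating $Q(L\cos\varphi)$ in $\varphi$, and in $L$ at fixed $t$, shows for even $k\ge2$ that

$$kQ_k=\frac L2(\beta_{k-1}-\beta_{k+1}),\qquad L\partial_LQ_k=\frac L2(\beta_{k-1}+\beta_{k+1}).$$

The derivative of the sum therefore telescopes:

$$L\partial_L\sum_kkQ_k^2=\frac{L^2\beta_1^2}2=\frac{L^4\omega^2}2 .$$

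The sum vanishes at $L=t$. Integrating from there, and using $d\omega/d\theta=4S^2/\pi$ in two integrations by parts, we obtain

$$\sum_kkQ_k^2=\frac{t^4}2\int_0^\theta\frac{\omega(\varphi)^2\sin\varphi}{\cos^5\varphi}\,d\varphi=L^4\Big[\frac{\omega^2}8-\frac{\omega S^3C}{3\pi}+\frac{2(C^2-C^6+4C^4\log C)}{3\pi^2}\Big]. \tag{5.8}$$

Now $U_k=(1-a)Q_k$, with an additional term $aL^2/4$ for $k=0$ and $k=2$. Inserting (5.7) and (5.8) in (5.5), and $t^2=4C^2/B$ in (5.2), completes the calculation.

**Theorem 4.** *For $\gamma=1$, in particular for square matrices, $\Lambda(a)=\operatorname{opt}_{0\le\theta\le\pi/2}\Phi(a,\theta)$. In the notation (5.6), and with $0\log0=0$,*

$$\Phi=-\frac12\log B+\frac{1-a}B\Big[\frac{4C}\pi\Big(S-\theta C-\frac{S^3}6\Big)-2a\varrho C^2\Big]+\frac{4(1-a)^2}{3\pi^2B^2}\big(C^2-C^6+4C^4\log C\big).$$

The exponent $I(u)$ is thus an optimum of an elementary function of two real variables. As a check, the term of first order in $1-a$ is

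$$\frac{1-a}2\Big[1-\varrho t^2-\int(x-t)_+^2\,d\mu_1\Big],\qquad t=2\cos\theta,$$

which reproduces the known transition (5.3).

## 6. Large Deviations at Small Rank

We now let $p\to\infty$ with $q/p\to\gamma\in[1,\infty)$ and $1\le r=o(p)$. Fixed rank is included. The number of degrees of freedom is $m_0=r(n_1+n_2-r)$, and we assume that

$$\frac{m-m_0}{rp}\to x\in(0,\infty). \tag{6.1}$$

Set $x_*=(1+\sqrt\gamma)^2$ and $V'=d-V$. By (2.1),

$$\mathbb P(V'\le m-m_0)\le P_m\le\mathbb P(V'\le m-m_0+1). \tag{6.2}$$

The Steiner formula gives $\mathbb E\,b^{-V'/2}=\mathbb E\,e^{-(b-1)R/2}$. We claim that for every $b>0$

$$\lim\frac1{rp}\log\mathbb E\,e^{-(b-1)R/2}=\frac{x_*}2\Big(\frac1b-1\Big). \tag{6.3}$$

Fix a small $\epsilon>0$, and put

$$t_\pm=(\sqrt{x_*}\pm\epsilon)\sqrt p,\qquad y_\pm=\sqrt r\,t_\pm,\qquad e_\pm^2=\sum_i(\sigma_i-t_\pm)_+^2 .$$

Taking $t=t_+$ in (2.4) bounds $R$ from above. Distinguishing $t\le t_-$ from $t\ge t_-$ bounds it from below. The result is

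$$\min\{e_-^2,\,(y_--s)_+^2\}\le R\le(s-y_+)^2+e_+^2. \tag{6.4}$$

The variables $e_\pm\ge0$ are distances from $W$ to operator norm balls. They are $1$-Lipschitz and independent of $s$, and Gaussian concentration [18] has two consequences.

- We have $\mathbb Ee_+^2\le p\,\mathbb E(\|W\|-t_+)_+^2\to0$. Hence $\mathbb E\,e^{-(b-1)e_+^2/2}$ stays between two positive constants, for every fixed $b>0$.
- By the Marchenko–Pastur law the median of $e_-$ is at least a constant times $p$. Hence $\mathbb P(e_-\le c_4p)\le e^{-c_5p^2}$.

We also need the Gaussian integral

$$\mathbb E\,e^{-(b-1)(s-y)^2/2}=b^{-1/2}e^{(1/b-1)y^2/2}. \tag{6.5}$$

The right inequality in (6.4), together with (6.5), proves the lower bound in (6.3) for $b>1$ and the upper bound for $b<1$. In both, $x_*$ is replaced by $(\sqrt{x_*}+\epsilon)^2$.

For $b>1$ the left inequality in (6.4) gives

$$\mathbb E\,e^{-(b-1)R/2}\le b^{-1/2}e^{(1/b-1)y_-^2/2}+\mathbb P(s>y_-)+O(e^{-c_6p^2}).$$

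The second term is at most $e^{-y_-^2/2}$. The third is negligible because $rp=o(p^2)$.

For $b<1$ we restrict the expectation to $e_->c_4p$ and $|s-(1-1/b)y_-|\le1$. There $y_--s>0$ and $(y_--s)^2=O(rp)$, so that $R\ge(y_--s)^2$ for large $p$. The chosen interval is centred at the maximum of the integrand in (6.5). It therefore contributes at least a constant times $e^{(1/b-1)y_-^2/2}$. Letting $\epsilon\to0$ proves (6.3).

The limit (6.3) is finite and differentiable in $\log b$ on the whole line. By the Gärtner–Ellis theorem [20], $V'/(rp)$ satisfies a large deviation principle with speed $rp$, whose rate is the Legendre transform $J$ below. This function is continuous on $(0,\infty)$, decreases up to $x_*$ and increases afterwards. With (6.2) we arrive at the last main result.

**Theorem 5.** *Let $p\to\infty$, $q/p\to\gamma$ and $1\le r=o(p)$, and assume (6.1). Put*

$$J(x)=\frac x2\log\frac x{x_*}-\frac x2+\frac{x_*}2,\qquad x_*=(1+\sqrt\gamma)^2 .$$

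*Then*

$$P_m=e^{-rp(J(x)+o(1))}\quad\text{if }x<x_*,\qquad 1-P_m=e^{-rp(J(x)+o(1))}\quad\text{if }x>x_* .$$

For $n\times n$ matrices $x_*=4$, corresponding to the familiar threshold $m=6rn$. With $m=10rn$ measurements, for instance, the failure probability is $\exp[-(4\log2-2+o(1))\,rn]$.

The upper bounds in Theorem 5 can also be deduced from the Bennett-type inequality of [6], applied to $K$. The new content is that this inequality is attained at exponential scale when $r=o(p)$.

## 7. Conclusion

We have determined the probability that nuclear norm minimization recovers a fixed low-rank matrix from Gaussian measurements, exactly and at every matrix size. We have also found its exponential behaviour on both sides of the phase transition, for proportional rank and for all smaller ranks. These are the matrix counterparts of the angle formulas and error exponents known for $\ell_1$ minimization.

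Two properties of the clipping threshold made this possible. As an integration variable it leaves a Pfaffian ensemble with a piecewise Gaussian weight. Under the tilted measures it can be frozen at a bounded cost, which at proportional rank reduces the asymptotic problem to a one-matrix model.

Some questions remain open. For $\gamma>1$ we have left $\Psi$ in variational form, and we have not computed the corrections of order $p$ to the exponents. Our results also concern one fixed matrix $X_0$. The simultaneous recovery of all matrices of rank $r$ involves a non-convex cone, to which (2.1) does not apply.
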